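\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Center}{\mathbf{Z}}
\newcommand{\Centralizer}{\mathbf{C}}
\newcommand{\Normalizer}{\mathbf{N}}
\newcommand{\Fitting}{\mathbf{F}}
\newcommand{\Layer}{\mathbf{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Many conjugacy classes of $\pi$-elements]
{Finite groups with a positive proportion\\ of conjugacy classes of $\pi$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite group $G$ and a set of primes $\pi$, let $d_{\pi}(G)$ be the number of conjugacy classes of $\pi$-elements of $G$ divided by the $\pi$-part of $|G|$. We characterize the groups in which $d_{\pi}(G)$ is bounded away from $0$. If $d_{\pi}(G)\geq\epsilon$, then the $\pi$-elements of $G$ lie in at most $\epsilon^{-c}$ conjugacy classes of solvable $\pi$-subgroups, and $G$ has a nilpotent $\pi$-subgroup whose index has $\pi$-part at most $\epsilon^{-c}$. Here $c$ is an absolute constant. Up to conjugacy and bounded index, this subgroup contains every $\pi$-subgroup of $G$. We also prove that the set of all values $d_{\pi}(G)$ is well ordered by $>$ and that its limit points are rational. These results carry theorems of P.~M.~Neumann, Guralnick and Robinson, and Eberhard on the commuting probability over to arbitrary sets of primes.
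\end{abstract}
\maketitle

\section{Introduction}

The commuting probability of a finite group $G$ with $k(G)$ conjugacy classes is $d(G)=k(G)/|G|$. Gustafson \cite{Gustafson} showed that $d(G)>5/8$ only for abelian groups. Three later theorems explain all the smaller values. P.~M.~Neumann \cite{Neumann} proved that a group with $d(G)\geq\epsilon$ is bounded by abelian by bounded. Guralnick and Robinson \cite{GR} proved that the Fitting subgroup satisfies $|G:\Fitting(G)|\leq d(G)^{-2}$. Eberhard \cite{Eberhard} proved that the set of commuting probabilities is well ordered by $>$ and has only rational limit points, as conjectured by Joseph \cite{Joseph}.

For a set of primes $\pi$, write $k_{\pi}(G)$ for the number of conjugacy classes of $\pi$-elements of $G$, and $n_{\pi}$ for the $\pi$-part of an integer $n$. Mar\'oti and Nguyen \cite{MN} introduced the invariant $d_{\pi}(G)=k_{\pi}(G)/|G|_{\pi}$ and asked what it says about the $\pi$-local structure of $G$. They showed that if $d_{\pi}(G)>5/8$, then $G$ has an abelian Hall $\pi$-subgroup containing a conjugate of every $\pi$-subgroup, and $d_{\pi}(G)$ is $1$ or $2/3$. Tong-Viet \cite{TV} found thresholds which force a normal $\pi$-complement. Hung, Mar\'oti and Mart\'inez \cite{HMM} obtained a nilpotent Hall $\pi$-subgroup when $d_{\pi}(G)>1/p$, where $p$ is the smallest prime in $\pi$.

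For an arbitrary lower bound on $d_{\pi}(G)$, it was observed in \cite{MN} that Neumann's theorem applies to each Sylow subgroup separately, and to the Hall $\pi$-subgroups if $G$ is $\pi$-solvable. The difficulty in general is that there may be no Hall $\pi$-subgroup and no useful normal subgroup. For instance, let $G=\mathrm{PSL}_2(q)$ with $(q+1)_3=3$, and let $\pi=\{3,p\}$ where $p\geq5$ divides $q-1$. Then $d_{\pi}(G)>1/6$, although $G$ is simple, has no Hall $\pi$-subgroup, and can have $|G|_{\pi}$ arbitrarily large.

The goal of this paper is to prove local versions of all three theorems above, for every finite group and every set of primes. The first is quantitative.

\begin{thm}\label{main1}
There is an absolute constant $c$ such that the following hold whenever $G$ is a finite group, $\pi$ is a set of primes and $d_{\pi}(G)\geq\epsilon>0$.
\begin{enumerate}
\item[\textup{(1)}] There are at most $\epsilon^{-c}$ solvable $\pi$-subgroups of $G$ whose conjugates together contain all $\pi$-elements of $G$.
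\item[\textup{(2)}] $G$ has a nilpotent $\pi$-subgroup $H$ with $|G:H|_{\pi}\leq\epsilon^{-c}$ and $d(H)\geq\epsilon^{c}$. Every nilpotent $\pi$-subgroup of $G$ has a subgroup of index at most $\epsilon^{-c}$ which is conjugate into $H$.
\end{enumerate}
\end{thm}

In particular $G$ has a nilpotent Hall $\mu$-subgroup, where $\mu$ is obtained from $\pi$ by deleting some primes whose product is at most $\epsilon^{-c}$. Polynomial bounds are best possible. Indeed, if $G=(\Alt_5)^m$ and $\pi=\{3,5\}$, then $d_{\pi}(G)=(4/15)^m$, at least $2^m$ subgroups are needed in (1), and $|G:H|_{\pi}\geq3^m$ for every $\pi$-subgroup $H$.

Our second theorem characterizes the groups in which $d_{\pi}(G)$ is bounded away from $0$.

\begin{thm}\label{main2}
For every $\epsilon>0$ there is an integer $n$ such that, for every set of primes $\pi$, every finite group $G$ with $d_{\pi}(G)\geq\epsilon$ has a $\pi$-subgroup $K$ with the following properties.
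\begin{enumerate}
\item[\textup{(1)}] $K$ is nilpotent of class at most $2$, $|K'|\leq n$ and $|G:K|_{\pi}\leq n$.
\item[\textup{(2)}] Every $\pi$-subgroup of $G$ has a subgroup of index at most $n$ which is conjugate into $K$.
\item[\textup{(3)}] Every conjugacy class of $G$ has at most $n$ elements in $K$.
\end{enumerate}
Conversely, \textup{(1)} and \textup{(3)} imply that $d_{\pi}(G)\geq1/n^2$.
\end{thm}

Thus $K$ behaves, up to bounded error, like an abelian Hall $\pi$-subgroup with little fusion. Our last theorem shows that the gaps found in \cite{MN} below $1$ and $2/3$ are part of a general pattern.

\begin{thm}\label{main3}
Let $\mathcal{D}$ be the set of all numbers $d_{\pi}(G)$, where $G$ runs over the finite groups and $\pi$ over the sets of primes. Then $\mathcal{D}$ is well ordered by $>$, and every limit point of $\mathcal{D}$ is rational. In particular, for every $y>0$ there is $\delta>0$ such that $\mathcal{D}$ has no member in the interval $(y-\delta,y)$.
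\end{thm}

Part (1) of Theorem \ref{main1} is the basis for everything else. The theorems of Neumann and of Guralnick and Robinson are used as tools. The outline of Section \ref{sec4} follows Eberhard's proof, but it can be applied only after the fusion of almost all $\pi$-elements has been confined to one normalizer (Proposition \ref{fusion}).

All three theorems depend on the classification of finite simple groups. We have not computed $c$, and the integer $n$ in Theorem \ref{main2} comes from a compactness argument. Browning \cite{Browning} proved that the commuting probabilities together with $0$ form a closed set. We do not know whether $\mathcal{D}\cup\{0\}$ is closed.

\section{Proof of Theorem \ref{main1}}

All groups in this section are finite, apart from algebraic groups and their automorphism groups, and all implied constants are absolute. We begin with three known facts.

\begin{prop}[Robinson; Fulman and Guralnick; Mar\'oti and Nguyen]\label{basic}
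Let $G$ be a finite group and $\pi$ a set of primes.
\begin{enumerate}
\item[\textup{(1)}] $d_{\pi}(G)\leq d_{\mu}(G)\leq1$ for $\mu\subseteq\pi$ \cite[Proposition 5]{MN}.
\item[\textup{(2)}] $d_{\pi}(G)\leq d_{\pi}(N)d_{\pi}(G/N)$ for $N\trianglelefteq G$ \cite[Lemma 2.3]{FG}.
\item[\textup{(3)}] If $G$ is non-abelian simple and $|G|_{\pi}>1$, then $d_{\pi}(G)\leq2/3$ \cite[Propositions 7 and 9]{MN}.
\end{enumerate}
\end{prop}

If a subgroup $B$ normalizes a subgroup $X$, let $d(B,X)$ be the probability that an element of $B$ commutes with an element of $X$. This is the number of $B$-orbits on $X$ divided by $|X|$. It does not decrease when $B$ and $X$ are replaced by subgroups.

\begin{prop}\label{normal}
If $X$ is a normal $\pi$-subgroup of $G$, then $d_{\pi}(G)\leq d(G,X)$.
\end{prop}

\begin{proof}
There are $|G|k_{\pi}(G)$ commuting pairs $(x,g)$ in $G$ with $x$ a $\pi$-element. Fix commuting elements $xX$ and $gX$ of $\bar G=G/X$. The number of commuting pairs in $xX\times gX$ is $|X|$ times the number of $X$-orbits on $xX$ fixed by $g$. The latter number is the trace of $g$ on the space of $X$-invariant functions on $xX$.

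Extend each $x$-invariant $\theta\in\Irr(X)$ to $\langle x\rangle X$. The restrictions of these extensions to $xX$ form a basis of this space, and $g$ permutes them up to roots of unity. So the trace is at most the number of $\theta$ fixed by both $x$ and $g$. Summing over the pairs of cosets gives
\[
|G|k_{\pi}(G)\leq|X|\sum_{\theta\in\Irr(X)}|\bar G_{\theta}|\,k_{\pi}(\bar G_{\theta})\leq|X|\,|\bar G|_{\pi}\sum_{\theta\in\Irr(X)}|\bar G_{\theta}|.
\]
The last sum is $|\bar G|$ times the number of $G$-orbits on $\Irr(X)$. By Brauer's permutation lemma this number of orbits is $|X|d(G,X)$.
\end{proof}

Next we bound $d_{\pi}$ for simple groups. Let $S$ be a classical simple group over $\mathbb{F}_q$, in a characteristic outside $\pi$, with $|S|_{\pi}>1$. Let $V$ be its natural module, of dimension $n$ over $\mathbb{F}_Q$, where $Q=q^2$ for unitary groups and $Q=q$ otherwise. (In characteristic $2$ the odd-dimensional orthogonal groups are regarded as symplectic groups.) Let $e$ be the least multiplicative order of $Q$ modulo a prime in $\pi$ dividing $|S|$, and put $w=\lfloor n/e\rfloor$. Note that $(2e)^w\geq2ew\geq n$.

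\begin{prop}\label{simple}
There is an absolute constant $a>0$ such that the following hold for every non-abelian simple group $S$ with $|S|_{\pi}>1$.
\begin{enumerate}
\item[\textup{(1)}] If $S=\Alt_n$, then $d_{\pi}(S)\leq(n\,k_{\pi}(\Sym_n))^{-a}$.
\item[\textup{(2)}] If $S$ is of Lie type in a characteristic $r\in\pi$, then $d_{\pi}(S)\leq|S|^{-a}$.
\item[\textup{(3)}] If $S$ is classical in a characteristic outside $\pi$, then $d_{\pi}(S)\leq(2e)^{-aw}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{basic}(3) we may assume that $n$ is large in (1) and (3), and that $|S|$ is large in (2).

(1) Put $k=k_{\pi}(\Sym_n)$, so that $d_{\pi}(S)\leq4k/(n!)_{\pi}$. The number of partitions of $n$ is at most $\exp(3\sqrt n)$, so we are done if $(n!)_{\pi}\geq\exp(10\sqrt n)$. Otherwise every prime in $\pi$ exceeds $\sqrt n$, because a prime $p\leq\sqrt n$ satisfies $\lfloor n/p\rfloor\log p\geq\frac14\sqrt n\log n$. The non-trivial cycles of a $\pi$-element then have prime length. With $s=\sum_{p\in\pi}\lfloor n/p\rfloor\geq1$ we get $k\leq2^s$ and $(n!)_{\pi}\geq n^{s/2}$. Hence $d_{\pi}(S)\leq n^{-s/3}\leq(nk)^{-1/6}$.

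(2) We have $k_r(\mathrm{PSL}_2(q))\leq3$. For all other types, $k(S)\leq27.2\,|S|_r^{2/3}$ by \cite[Theorem 1.1 and Table 1]{FG}. The claim follows since $d_{\pi}(S)\leq d_r(S)$ and $|S|\leq|S|_r^3$.

(3) Choose $p\in\pi$ dividing $|S|$ such that $Q$ has order $e$ modulo $p$. It suffices to bound $d_p(S)$. Let $I=I(V)$ be the full isometry group of $V$, with $I=\mathrm{GL}(V)$ in the linear case. Put $\Omega=I'$. Then $S=\Omega/\Center(\Omega)$ and $d_p(S)\leq|\Center(\Omega)|_p\,d_p(\Omega)$.

By \cite{Weir} for odd $p$ and \cite{CF} for $p=2$, there is a decomposition $V=V_1\perp\dots\perp V_m\perp V_0$ such that $(I(V_1)\wr\Sym_m)\times I(V_0)$ contains a Sylow $p$-subgroup of $I$. Here $V_1,\dots,V_m$ are isometric of dimension $e$ or $2e$, and $m\geq\max\{1,\lfloor w/2\rfloor-1\}\geq w/5$. Let $A_1\leq I(V_1)$ have order $p$ and be normal in a Sylow $p$-subgroup of $I(V_1)$; take $A_1=\{\pm1\}$ if $p=2$. Let $A=A_1\times\dots\times A_m$ be the product of its conjugates under $\Sym_m$. Then $\Normalizer_I(A)$ contains a Sylow $p$-subgroup of $I$. So $N=\Normalizer_{\Omega}(A)$ contains one of $\Omega$, and Proposition \ref{normal} gives
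\[
d_p(\Omega)\leq d_p(N)\leq d(N,A\cap\Omega).
\]

Suppose that $e\leq2$. The group $N$ contains $\lfloor m/3\rfloor$ disjoint $3$-cycles $z\in\Sym_m$. The subgroups $[A,z]\leq A\cap\Omega$ have order $p^2$ and generate their direct product, and $d(\langle z\rangle,[A,z])\leq\frac13(1+\frac2p)\leq\frac23$. Therefore $d_p(S)\leq n(2/3)^{\lfloor m/3\rfloor}$, which is exponentially small in $n$.

Suppose that $e\geq3$. Then $p$ divides neither $|I:\Omega|$ nor $|\Center(\Omega)|$. A generator of $A_1$ is conjugate in $I(V_1)$ to its $Q$-th power, so $\Normalizer_I(A)$ induces at least $(C_e)^m$ on $A$. Moreover $|I:\Omega\Centralizer_I(A)|\leq4$. Indeed $|I:\Omega|\leq4$ in the symplectic and orthogonal cases, while in the other cases $A$ lies in a maximal torus of $I$, and this torus contains elements of every possible determinant. Consequently
\[
d_p(S)\leq4\,d(\Normalizer_I(A),A)\leq4\Big(\frac1p+\frac1e\Big)^m\leq4\Big(\frac2e\Big)^m\leq4(2e)^{-w/25}.
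\]
The factor $4$ can be absorbed since $(2e)^w\geq n$.
\end{proof}

Let $t_{\pi}(G)$ be the least number of solvable $\pi$-subgroups of $G$ whose conjugates contain all $\pi$-elements. For a simple group $S$, let $f(S)$ be the supremum of $t_{\pi}(G)^{1/m}$ over all $m\geq1$ and all groups $G$ having a normal subgroup $N\cong S^m$ with $G/N$ a solvable $\pi$-group. By Hall's theorem for $\pi$-separable groups, $f(S)=1$ if $S$ is abelian or a $\pi'$-group. For an arbitrary group $G$, let $f(G)$ be the product of the numbers $f(S)$ over the composition factors $S$ of $G$, counted with multiplicity.

\begin{prop}\label{reduction}
Let $G$ be a finite group and $S$ a non-abelian simple group.
\begin{enumerate}
\item[\textup{(1)}] $t_{\pi}(G)\leq f(G)$.
\item[\textup{(2)}] Suppose that $\Aut(S)$ acts on a finite set $\Lambda$, and that each of its $\pi$-elements has a fixed point. If $S$ has $u$ orbits on $\Lambda$, then $f(S)\leq u\max_{\lambda\in\Lambda}f(S_{\lambda})$, where $S_{\lambda}$ is the stabilizer of $\lambda$ in $S$.
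\item[\textup{(3)}] $f(S)\leq|\Out(S)|\,k_{\pi}(\Aut(S))\leq|S|^3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $N$ be a minimal normal subgroup of $G$. By induction, the $\pi$-elements of $G/N$ lie in conjugates of at most $f(G/N)$ solvable $\pi$-subgroups $T_j/N$. Every $\pi$-element of $G$ is conjugate into some $T_j$, and $t_{\pi}(T_j)\leq f(N)$ by definition.

(2) Let $N\cong S^m$ be normal in $G$ with $G/N$ a solvable $\pi$-group. The group $G$ acts on $\Lambda^m$ through $\Aut(N)=\Aut(S)\wr\Sym_m$, with at most $u^m$ orbits.

Every $\pi$-element $x\in G$ has a fixed point. To see this, consider a cycle of $x$ of length $l$ on the factors of $N$. Then $x^l$ induces a $\pi$-automorphism on one factor of the cycle. Choose a fixed point of this automorphism, and move it to the other coordinates of the cycle by the powers of $x$.

It follows that $t_{\pi}(G)\leq\sum t_{\pi}(G_{\lambda})$, where $\lambda=(\lambda_1,\dots,\lambda_m)$ runs over orbit representatives. Now $G_{\lambda}$ is an extension of $\prod S_{\lambda_i}$ by a solvable group. So $t_{\pi}(G_{\lambda})\leq\prod f(S_{\lambda_i})$ by (1), as required.

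(3) Apply (2) to the disjoint union of the coset spaces $\Aut(S)/\langle x\rangle$, where $x$ runs over representatives of the classes of $\pi$-elements of $\Aut(S)$. All stabilizers are cyclic. The last inequality holds because $S$ is $2$-generated, so that $|\Aut(S)|\leq|S|^2$.
\end{proof}

The main step is to find an economical set $\Lambda$ for each group of Lie type.

\begin{prop}\label{fbound}
There is an absolute constant $b$ such that $f(S)\leq d_{\pi}(S)^{-b}$ for every simple group $S$ and every set of primes $\pi$.
\end{prop}

\begin{proof}
We may assume that $S$ is non-abelian and $|S|_{\pi}>1$. By Proposition \ref{basic}(3), we may ignore any family of groups on which $f$ is bounded. So Propositions \ref{simple} and \ref{reduction}(3) deal with the groups of bounded order, the alternating groups, and the groups of Lie type whose characteristic is in $\pi$. We also record that $f(\Alt_m)\leq\exp(O(\sqrt m))$, by Proposition \ref{reduction}(3).

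Now let $S=O^{r'}(\cG^{\phi})$, where $\cG$ is an adjoint simple algebraic group in characteristic $r\notin\pi$ and $\phi$ is a Steinberg endomorphism. Let $\Gamma$ be the group of abstract automorphisms of $\cG$ generated by the bijective endomorphisms, and let $\Gamma_0$ be the subgroup of algebraic automorphisms. Then $\Gamma/\Gamma_0$ is infinite cyclic, and every element of $\Gamma\setminus\Gamma_0$ is a Steinberg endomorphism or the inverse of one. Also $\Aut(S)\cong\Centralizer_{\Gamma}(\phi)/\langle\phi\rangle$. See \cite[Sections 1.15 and 2.5]{GLS}.

Let $x\in\Aut(S)$ be a $\pi$-element, and let $X\leq\Centralizer_{\Gamma}(\phi)$ be the preimage of $\langle x\rangle$. The group $X$ is abelian, and $X\cap\Gamma_0$ embeds in $\langle x\rangle$. Hence
\[
X=\langle\gamma\rangle\times\langle\sigma\rangle,
\]
where $\gamma\in\Gamma_0$ is a $\pi$-element and $\sigma$ is a Steinberg endomorphism. The order of $\gamma$ is prime to $r$. So $\cL=\Centralizer_{\cG}(\gamma)^{\circ}$ is reductive, and the centralizer in $\cG$ of any maximal torus of $\cL$ is a maximal torus of $\cG$; see \cite[Theorem 7.5]{Steinberg} and \cite[Th\'eor\`eme 1.8]{DM}. By the Lang--Steinberg theorem, $\cL$ has a $\sigma$-stable Borel subgroup $\cB$ and a $\sigma$-stable maximal torus $\cT_0$. Since $\gamma$ centralizes $\cL$, the group $X$ stabilizes $\cL$, $\cB$ and $\cT=\Centralizer_{\cG}(\cT_0)$. In particular these three subgroups are $\phi$-stable and are fixed by $x$.

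We may therefore apply Proposition \ref{reduction}(2) to the set of $\phi$-stable maximal tori $\cT$ of $\cG$. Since $\cG^{\phi}=S\cT^{\phi}$, the $S$-orbits correspond to the $\phi$-conjugacy classes of the Weyl group. The non-abelian composition factors of a stabilizer are those of the corresponding $\phi$-centralizer in the Weyl group \cite[Chapter 25]{MT}. This bounds $f(S)$ in terms of the rank of $\cG$.

So we may assume that $S$ is classical and $n$ is large. By Proposition \ref{simple}(3), it remains to prove that
\begin{equation}\label{goal}
\log f(S)=O(w\log2e).
\end{equation}

Suppose first that $e\leq\sqrt n$. The classes of tori are labelled by partitions or pairs of partitions, with at most two classes for each label. So there are $\exp(O(\sqrt n))$ of them. The non-abelian composition factors of a stabilizer are alternating groups whose degrees are among the multiplicities $m_i^{\pm}$ of the parts $i$ in the two partitions. As $\sum i\,m_i^{\pm}\leq n$, the Cauchy--Schwarz inequality gives $\sum\sqrt{m_i^{\pm}}=O(\sqrt{n\log n})$. Thus $\log f(S)=O(\sqrt{n\log n})$. On the other hand $w\log2e\geq(n/2e)\log2e\geq\frac14\sqrt n\log n$. This proves \eqref{goal}.

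Finally suppose that $e>\sqrt n$. Then $2\notin\pi$, and no prime in $\pi$ divides $|\cG^{\phi}:S|$. So the automorphism $\gamma$ above is conjugation by a $\pi$-element of $S$. This time let $\Lambda$ be the set of pairs $(\cL,\cB)$, where $\cL$ is the connected centralizer of a $\pi$-element of $S$ and $\cB$ is a $\phi$-stable Borel subgroup of $\cL$. We have seen that every $\pi$-element of $\Aut(S)$ fixes such a pair. The choices of $\cB$ are conjugate under $\cL^{\phi}$, and $\cG^{\phi}=S\cB^{\phi}$. Hence the number $u$ of $S$-orbits on $\Lambda$ is the number of $\cG^{\phi}$-classes of the subgroups $\cL$.

Lift a $\pi$-element of $S$ to a $\pi$-element $g$ of the isometry group $I$. Write
\[
V=\Centralizer_V(g)\perp V_1\perp\dots\perp V_j,
\]
where each $V_i$ is a primary component of $g$ or the sum of two dual primary components. Every eigenvalue of $g$ other than $1$ has degree at least $e$ over $\mathbb{F}_Q$, so $j\leq w$. We use the standard description of centralizers \cite{FS1,FS2}. The centralizer of $g$ in $I(V_i)$ is a general linear or unitary group $\mathrm{GL}^{\pm}_{m_i}(q^{l_i})$ with $m_i,l_i\leq n$, and the triples $(m_i,l_i,\pm)$ determine $\cL$ up to conjugacy in $I$. It follows that $u\leq2(2n^2+1)^w$.

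The stabilizer of $(\cL,\cB)$ in $S$ is an extension of the solvable group $S\cap\cB$ by a subgroup of $\Normalizer_{\cG^{\phi}}(\cL)/\cL^{\phi}$. The latter group permutes $V_1,\dots,V_j$ with solvable kernel. So the product of the orders of the non-abelian composition factors of the stabilizer is at most $w!$. Parts (2) and (3) of Proposition \ref{reduction} give
\[
f(S)\leq2(2n^2+1)^w(w!)^3=n^{O(w)}.
\]
Since $e>\sqrt n$, this proves \eqref{goal}.
\end{proof}

We also need an approximate form of the nilpotent case of Wielandt's theorem on Hall subgroups \cite{Wielandt}.

\begin{prop}\label{wielandt}
If $H$ and $J$ are nilpotent $\pi$-subgroups of $G$, then $|J:J\cap H^g|\leq|G:H|_{\pi}$ for some $g\in G$.
\end{prop}

\begin{proof}
We may assume that $\pi$ is finite, and we use induction on $|\pi|$. Let $p\in\pi$ and $\mu=\pi\setminus\{p\}$, and write $H=H_p\times H_{\mu}$ and $J=J_p\times J_{\mu}$. Replacing $H$ by a conjugate, we may assume that $H_p$ and $J_p$ lie in a common Sylow $p$-subgroup of $G$. Then $R=H_p\cap J_p$ has index at most $|G:H|_p$ in $J_p$. Both $H_{\mu}$ and $J_{\mu}$ lie in $\Centralizer_G(R)$. By induction there is $g\in\Centralizer_G(R)$ with $|J_{\mu}:J_{\mu}\cap H_{\mu}^g|\leq|G:H|_{\mu}$. As $R\leq J\cap H^g$, the result follows.
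\end{proof}

We can now prove Theorem \ref{main1}. Propositions \ref{reduction}(1), \ref{fbound} and \ref{basic}(2) give
\[
t_{\pi}(G)\leq\prod_Sd_{\pi}(S)^{-b}\leq d_{\pi}(G)^{-b}\leq\epsilon^{-b},
\]
where $S$ runs over the composition factors of $G$. This is part (1).

One of the solvable $\pi$-subgroups in (1), say $T$, meets at least $\epsilon^{b+1}|G|_{\pi}$ conjugacy classes of $G$. So $k(T)\geq\epsilon^{b+1}|G|_{\pi}$, that is, $|G:T|_{\pi}/d(T)\leq\epsilon^{-b-1}$. Put $H=\Fitting(T)$. Then $d(H)\geq d(T)\geq\epsilon^{b+1}$. By \cite{GR} we have $|T:H|\leq d(T)^{-2}$, and so $|G:H|_{\pi}\leq\epsilon^{-2b-2}$. Proposition \ref{wielandt} completes the proof, with $c=2b+2$.

\section{Proof of Theorem \ref{main2}}\label{sec3}

We will use Neumann's theorem in the following two forms.

\begin{prop}[Neumann; Theorem 2.4 of \cite{Eberhard} and Theorem 4.3 of \cite{ES}]\label{neumann}
For every $\epsilon>0$ there is $n$ such that the following hold for every finite group $B$.
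\begin{enumerate}
\item[\textup{(1)}] If $d(B)\geq\epsilon$, then $B$ has a normal subgroup $K$, nilpotent of class at most $2$, with $|B:K|\leq n$ and $|K'|\leq n$.
\item[\textup{(2)}] If $X\trianglelefteq B$ and $d(B,X)\geq\epsilon$, then $B$ has normal subgroups $B_0$ and $X_0\leq X$ such that $|B:B_0|$, $|X:X_0|$ and $|[X_0,B_0]|$ are at most $n$.
\end{enumerate}
\end{prop}

Note that in (2) every element of $X_0$ has at most $n^2$ conjugates in $B$.

By the Schur--Zassenhaus theorem, $d_{\pi}(G)=d_{\pi}(G/O_{\pi'}(G))$. By the same theorem, a subgroup of $G/O_{\pi'}(G)$ with properties (1)--(3) of Theorem \ref{main2} lifts isomorphically to a subgroup of $G$ with these properties. So in proving Theorems \ref{main2} and \ref{main3} we may assume that $O_{\pi'}(G)=1$.

From now on we work with ultraproducts, as in \cite[Section 2]{Eberhard}. Fix a non-principal ultrafilter on $\mathbb{N}$. Let $G$ be the ultraproduct of finite groups $G_i$, and let $\pi$ stand for a sequence of sets of primes $\pi_i$. Subgroups, subsets and numbers are \emph{internal}, meaning that they are given by sequences. Orders, indices, $\pi$-elements, nilpotency, generation and so on are understood coordinatewise, so results on finite groups continue to apply.

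A number is \emph{finite} if it is bounded on some member of the ultrafilter, and a group is finite if its order is. A positive number is \emph{infinitesimal} if its inverse is not finite, and we count $0$ as infinitesimal too. A non-empty internal set of positive integers has a least member, and it has a finite upper bound if all its members are finite. Whenever we define a subgroup by a finiteness condition, it will be a union of finitely many cosets of an internal subgroup, and hence internal.

Until the end of the proof of Proposition \ref{dominance}, we assume that
\begin{equation}\label{hyp}
O_{\pi'}(G)=1\quad\text{and}\quad d_{\pi}(G)\text{ is not infinitesimal.}
\end{equation}
We say that a group has \emph{finite rank} if each of its subgroups is generated by finitely many elements.

\begin{prop}\label{structure}
There are a normal subgroup $G_0$ of finite index in $G$ and a normal $\pi$-subgroup $F_0$ of $G$ with the following properties.
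\begin{enumerate}
\item[\textup{(1)}] $[F_0,G_0]$ is finite and $[F_0,G_0,G_0]=1$.
\item[\textup{(2)}] Every $\pi$-subgroup of $G/F_0$ has finite rank and has a solvable subgroup of finite index.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F=\Fitting(G)$, and let $E=\Layer(G)$ be the product of the components of $G$. By \eqref{hyp}, $F$ is a $\pi$-group. Propositions \ref{normal} and \ref{neumann}(2) give normal subgroups $G_0$ and $F_0$, of finite index in $G$ and $F$ respectively, and a finite normal subgroup $U\leq F_0$ containing $[F_0,G_0]$. After shrinking $G_0$, we may assume that it centralizes $F/F_0$ and $U$. Then (1) holds.

The normal subgroup $D=\Centralizer_{G_0}(E)$ stabilizes the series $F\geq F_0\geq U\geq1$. So $D/\Centralizer_D(F)$ is nilpotent. Also $\Centralizer_D(F)\leq\Centralizer_G(FE)\leq F$, so $\Centralizer_D(F)$ is hypercentral in $D$. Hence $D$ is nilpotent and $D\leq F$. It follows that $\Centralizer_G(E)/F_0$ is finite.

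The group $G/\Centralizer_G(E)$ embeds in $\Aut(E/\Center(E))$. By \eqref{hyp}, each simple factor $S$ of $E/\Center(E)$ has $|S|_{\pi}>1$. By Proposition \ref{basic} there are finitely many such factors, and no $d_{\pi}(S)$ is infinitesimal. So by Proposition \ref{simple}, each $S$ is finite, or is of Lie type with finite Lie rank and characteristic outside $\pi$.

In the second case $\Out(S)$ has a cyclic subgroup of finite index. Moreover a $\pi$-subgroup of $S$ is a linear group of finite degree and of order prime to the characteristic. By Jordan's theorem, it has an abelian subgroup of finite index and finite rank. The two properties in (2) pass to subgroups and to extensions, and so (2) follows.
\end{proof}

Write $\bar G=G/F_0$. By Theorem \ref{main1} and Proposition \ref{neumann}(1), $G$ has a $\pi$-subgroup $K$ of class at most $2$ with $K'$ and $|G:K|_{\pi}$ finite. The image $\bar K$ is finitely generated and has finite derived subgroup, so its center has finite index. Replacing $K$ by a subgroup of finite index, we may assume that $\bar K$ is abelian. Put $n=|G:K|_{\pi}$.

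For a group $L$, let $L^{[l]}$ denote the subgroup generated by the $l$-th powers. If $l$ is finite, then $\bar K^{[l]}$ has finite index in $\bar K$ by Proposition \ref{structure}(2). Also $\bar K^{[l!]}$ lies in every subgroup of $\bar K$ of index at most $l$.

The next result takes the place of Burnside's fusion lemma.

\begin{prop}\label{fusion}
There are a subgroup $A$ of finite index in $KF_0$ and a set $\Sigma\supseteq A$ of $\pi$-elements of $Y=\Normalizer_G(A)$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $\Sigma$ is a union of cosets of $A$ and a union of conjugacy classes of $Y$.
\item[\textup{(2)}] Elements of $\Sigma$ which are conjugate in $G$ are conjugate in $Y$.
\item[\textup{(3)}] The number of classes of $\pi$-elements of $G$ which miss $\Sigma$, divided by $|G|_{\pi}$, is infinitesimal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_m$ be the set of $\pi$-elements $x\in G$ with $|K:\Centralizer_K(x)|\leq m$. We first claim that (3) holds with $M_{m_0}$ in place of $\Sigma$, for some finite $m_0$.

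By Theorem \ref{main1}(1), every $\pi$-element is conjugate into one of finitely many $\pi$-subgroups $T$. We may ignore those $T$ for which $k(T)/|G|_{\pi}$ is infinitesimal. For each of the others, $|G:T|_{\pi}$ is finite and $d(T)$ is not infinitesimal. So $T$ has a normal nilpotent subgroup $J$ of finite index with $J'$ finite. The elements $x\in T$ with $|J:\Centralizer_J(x)|$ finite form a subgroup $T_0$ containing $J$. The classes of $T$ outside $T_0$ have infinite size, so their number divided by $|T|$ is infinitesimal. For $x\in T_0$, the numbers $|G:\Centralizer_J(x)|_{\pi}$ have a common finite upper bound $m_0$. By Proposition \ref{wielandt}, some conjugate of $\Centralizer_J(x)$ meets $K$ in a subgroup of index at most $m_0$. So a conjugate of $x$ lies in $M_{m_0}$. Taking the largest $m_0$ over all $T$ proves the claim.

Since $K'$ is finite, Proposition \ref{structure}(1) gives a finite $m_1$ with $KF_0\subseteq M_{m_1}$. Put
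\[
m=m_0m_1,\qquad l=(m^2n)!,\qquad R=\bar K^{[l\cdot n!]}.
\]
Let $\bar A$ be generated by those conjugates of $R$ in $\bar G$ which lie in $\bar K$, and let $A$ be its full preimage in $G$. Then $A$ has finite index in $KF_0$. By construction,
\begin{equation}\label{closed}
\text{if $g\in G$ and $\bar A^g\leq\bar K$, then $g\in Y$.}
\end{equation}

We next show that $\bar A\leq\bar K^{[l]}$. Suppose that $R^g\leq\bar K$. Then $\bar K$ and $\bar K^g$ both lie in $\Centralizer_{\bar G}(R^g)$. By Proposition \ref{wielandt}, this centralizer contains an element $z$ with $|\bar K^{gz}:\bar K^{gz}\cap\bar K|\leq n$. So $(\bar K^{gz})^{[n!]}\leq\bar K$, and hence $R^g=R^{gz}\leq\bar K^{[l]}$, as required.

It follows that every $x\in M_{m_0}$ centralizes $\bar A$, and so lies in $Y$. The coset $xA$ consists of $\pi$-elements, and it is contained in $M_m$. Let $\Sigma$ be the union of the $Y$-conjugates of all these cosets. Then $A\subseteq\Sigma$, and (1) and (3) hold.

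To prove (2), it suffices to consider two conjugate elements $x$ and $x^g$ of $M_m$. The group $\Centralizer_G(x^g)$ contains the nilpotent subgroups $\Centralizer_K(x)^g$ and $\Centralizer_K(x^g)$, and the index of each has $\pi$-part at most $mn$. Apply Proposition \ref{wielandt} in this group. We obtain $z\in\Centralizer_G(x^g)$ such that $h=gz$ satisfies $|K^h:K^h\cap K|\leq m^2n$. Then $\bar A^h\leq(\bar K^h)^{[l]}\leq\bar K$, and so $h\in Y$ by \eqref{closed}. Since $x^h=x^g$, we are done.
\end{proof}

\begin{prop}\label{dominance}
Every $\pi$-subgroup $J$ of $G$ has a nilpotent subgroup of finite index.
\end{prop}

\begin{proof}
By Proposition \ref{structure} we may assume that $J\leq G_0$ and that $\bar J$ is solvable. Let $L=\Fitting(\bar J)$. By Proposition \ref{wielandt}, $|L:L\cap\bar K^g|\leq n$ for some $g$. So the characteristic subgroup $L_0=L^{[n!]}$ of $L$ lies in $\bar K^g$. It has finite index in $L$, because $L\cap\bar K^g$ is abelian of finite rank.

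Since $\bar K^g$ centralizes $L_0$, the $\pi$-part of $|\Normalizer_{\bar G}(L_0):\Centralizer_{\bar G}(L_0)|$ is at most $n$. Hence a normal subgroup of finite index in $\bar J$ centralizes both $L_0$ and $L/L_0$. As $\Centralizer_{\bar J}(L)\leq L$, this normal subgroup is nilpotent, and so it lies in $L$. Thus $|\bar J:L|$ is finite. Finally, the preimage of $L$ in $J$ is nilpotent, because $[F_0,G_0,G_0]=1$.
\end{proof}

We now prove Theorem \ref{main2}. The converse is immediate, since (1) and (3) give $k_{\pi}(G)\geq|K|/n\geq|G|_{\pi}/n^2$.

Suppose that the first assertion fails for some $\epsilon$. For each $i$ choose $G_i$ and $\pi_i$, with $d_{\pi_i}(G_i)\geq\epsilon$ and $O_{\pi_i'}(G_i)=1$, for which it fails with $n=i$. The ultraproduct $G$ satisfies \eqref{hyp}. Take $K$, $A$ and $Y$ as above.

By Proposition \ref{fusion}(3), $d_{\pi}(Y)$ is not infinitesimal. Hence neither is $d(Y,A)$, by Proposition \ref{normal}. By Proposition \ref{neumann}(2), $A$ has a subgroup $A_0$ of finite index whose elements have boundedly many conjugates in $Y$. Put $K_0=K\cap A_0$, which has finite index in $K$.

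The subgroup $K_0$ satisfies (1) of the theorem with a finite bound. It satisfies (3) with a finite bound, by Proposition \ref{fusion}(2). By Propositions \ref{dominance} and \ref{wielandt}, every $\pi$-subgroup of $G$ has a subgroup of finite index which is conjugate into $K_0$. The least such indices form an internal set, so they too have a finite upper bound. Thus the conclusion of the theorem holds for infinitely many $G_i$ with one and the same $n$. This contradiction completes the proof.

\section{Proof of Theorem \ref{main3}}\label{sec4}

We keep the conventions of Section \ref{sec3} on ultraproducts. Call a number \emph{tame} if it is the sum of an ordinary non-negative rational number and a non-negative infinitesimal. The reciprocal of every positive integer, finite or not, is tame. Finite sums and products of tame numbers are tame.

It suffices to show that $d_{\pi}(G)$ is tame for every ultraproduct $G$. Indeed, suppose that $d_{\pi_i}(G_i)$ converges to $y$. Tameness then says that $y$ is rational and that $d_{\pi_i}(G_i)\geq y$ for infinitely many $i$. In particular the sequence is not strictly increasing.

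The character sum in the next proof is adapted from \cite[Section 3]{Eberhard}.

\begin{prop}\label{coset}
Let $B$ be an ultraproduct of finite groups. Let $A\leq X$ be normal subgroups of $B$ with $|X:A|$ finite, and let $x\in X$. Then the probability $\rho$ that an element of $xA$ commutes with an element of $B$ is tame.
\end{prop}

\begin{proof}
We may assume that $\rho$ is not infinitesimal, so that $d(B,X)$ is not infinitesimal either. By Proposition \ref{neumann}(2), $B$ has normal subgroups $B_0$ and $X_0\leq A$, of finite index in $B$ and $X$ respectively, such that $U=[X_0,B_0]$ is finite.

The elements $g\in B$ with $|X:\Centralizer_X(g)|$ finite form a normal subgroup $B_1$ containing $B_0$. The elements of $B\setminus B_1$ contribute a non-negative infinitesimal to $\rho$. Let
\[
X_1=\{a\in\Centralizer_{X_0}(U):[a,g]\in U\text{ for all }g\in B_1\}.
\]
This is a normal subgroup of $B$. It has finite index in $X$, since it contains every element of $\Centralizer_{X_0}(U)$ which centralizes a fixed transversal of $B_0$ in $B_1$. The normal subgroup $Z=[X_1,B_1]$ lies in $X_1\cap U$, so it is finite and central in $X_1$.

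The coset $xA$ is a union of finitely many cosets $uX_1$. So it suffices to show that the probability $\rho_u$ that $[ua,g]=1$, for $a\in X_1$ and $g\in B_1$, is tame. We have $[ua,g]=[u,g]^a[a,g]$. This can be trivial only when $g$ lies in the subgroup $B_u=\{g\in B_1:[u,g]\in Z\}$, and in that case $[ua,g]=[u,g][a,g]\in Z$. Therefore
\[
\rho_u=\frac{1}{|Z|\,|B_1|\,|X_1|}\sum_{\lambda\in\Irr(Z)}\ \sum_{g\in B_u}\ \sum_{a\in X_1}\lambda([u,g])\,\lambda([a,g]).
\]

Fix $\lambda$. For each $g$, the map $a\mapsto\lambda([a,g])$ is a linear character of $X_1$, and it is non-trivial on $Z$ unless $g$ fixes $\lambda$. So we may restrict $g$ to the stabilizer $B_{u,\lambda}$ of $\lambda$ in $B_u$. For each $a$, the map $g\mapsto\lambda([ua,g])$ is a linear character of $B_{u,\lambda}$. The set of those $a$ for which this character is trivial is either empty or a coset of a subgroup $X_{u,\lambda}$ of $X_1$. Hence the contribution of $\lambda$ to $\rho_u$ is either $0$ or
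\[
\frac{1}{|Z|\,|B_1:B_{u,\lambda}|\,|X_1:X_{u,\lambda}|}.
\]
There are finitely many $\lambda$, so $\rho_u$ is tame.
\end{proof}

To finish the proof of Theorem \ref{main3}, we may assume \eqref{hyp}, because a non-negative infinitesimal is tame. Take $A$, $Y$ and $\Sigma$ from Proposition \ref{fusion}. Since $|G:A|_{\pi}$ is finite, so is $k_{\pi}(Y/A)$, by Proposition \ref{basic}(1). Thus $\Sigma/A$ is a union of finitely many conjugacy classes of $Y/A$. Let $x_1A,\dots,x_sA$ represent these classes, and let $B_j/A$ be the centralizer of $x_jA$ in $Y/A$.

The $Y$-classes lying over the class of $x_jA$ correspond to the orbits of $B_j$ on the coset $x_jA$. The number of these orbits is $|A|\rho_j$, where $\rho_j$ is the probability that an element of $x_jA$ commutes with an element of $B_j$. Each $\rho_j$ is tame, by Proposition \ref{coset} with $X=\langle x_j\rangle A$. Parts (2) and (3) of Proposition \ref{fusion} now give
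\[
d_{\pi}(G)=\frac{\rho_1+\dots+\rho_s}{|G:A|_{\pi}}+\delta,
\]
where $\delta$ is a non-negative infinitesimal. Hence $d_{\pi}(G)$ is tame, and Theorem \ref{main3} is proved.

\end{document}
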